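\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage{hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Exact recovery of sparsely used dictionaries from $O(n+\theta^{-1}\log n+\theta^2n^2)$ samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

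\begin{document}
\maketitle

\begin{abstract}
Let $Y=AX$, where $A$ is an arbitrary invertible $n\times n$ matrix and $X$ is an $n\times p$ Bernoulli-Subgaussian matrix of density $\theta$. We show that $A$ and $X$ can be recovered exactly, in polynomial time, once $p\ge C(n+\theta^{-1}\log n+\theta^2n^2)$. This holds for $1/n\le\theta\le 3/10$, and up to $\theta=1/2$ for Gaussian coefficients. For every $\theta=O(n^{-1/2})$ the bound is optimal up to the constant. If the running time is not restricted, the last term can be dropped for all $\theta\le 1/2$.
\end{abstract}

\section{Introduction}

In dictionary learning one looks for a basis in which a given collection of signals is sparse. We study the noiseless version of this task introduced by Spielman, Wang and Wright \cite{SWW}.

\begin{framed}\noindent\textbf{The recovery problem.}
We observe $Y=AX$, where $A$ is an unknown invertible $n\times n$ matrix and $X$ is a sparse random $n\times p$ matrix. Find the columns of $A$ and the rows of $X$, up to order and scaling.
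\end{framed}

\begin{framed}\noindent\textbf{The Bernoulli-Subgaussian model with parameter $\theta$.}
The entries are $X_{ij}=\chi_{ij}R_{ij}$, with all the factors independent. The $\chi_{ij}$ are Bernoulli variables with mean $\theta$. The $R_{ij}$ are copies of a variable $R$ such that
\[
\E R=0,\qquad \E|R|\ge 1/10,\qquad \p(|R|\ge t)\le 2e^{-t^2/2}\quad(t>0).
\]
\end{framed}

The method of \cite{SWW} has the following form.

\begin{framed}\noindent\textbf{ER-SpUD with a list $\mathcal L\subseteq\R^n$ of constraint vectors, followed by Greedy.}
\begin{enumerate}
\item For every nonzero $r\in\mathcal L$, minimize $\|w^TY\|_1$ subject to $r^Tw=1$, and store $w^TY$.
\item Scan the stored vectors in order of increasing support size. Keep each one that is linearly independent of those already kept, until there are $n$ of them.
\item Use them as the rows of $\hat X$ and solve $Y=\hat A\hat X$.
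\end{enumerate}
\end{framed}

In \cite{SWW} the list consists of sums of $p/2$ disjoint pairs of columns of $Y$, and recovery is proved for $2/n\le\theta\le\alpha/\sqrt n$ and $p\ge Cn^2\log^2n$. Following work of Luh and Vu \cite{LV}, Adamczak \cite{Ad} and independently B{\l}asiok and Nelson \cite{BN} showed that $p\ge Cn\log n$ suffices in the same range if all pairs are used. That bound is optimal when $\theta$ is of order $1/n$.

Denser matrices have been treated by other methods. Sun, Qu and Wright \cite{SQW} allow constant $\theta$ for Gaussian $R$, with a sample size which is a large polynomial in $n$ and in the condition number of $A$. For orthogonal $A$ and Gaussian $R$, Zhai et al.\ \cite{Zhai} show that global maximizers of an $\ell_4$ objective are close to $A$ when $p$ is of order $\theta n^2\log n$. The spectral method of Novikov and White \cite{NW} handles almost linear sparsity for restricted isometry dictionaries, possibly overcomplete, with up to about $n^4$ samples. In independent component analysis, Auddy and Yuan \cite{AY} estimate $A$ in polynomial time from order $n^2$ samples. They assume that the standardized entries have bounded moments, which here corresponds to $\theta$ bounded away from zero.

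We keep the three steps above and change the list $\mathcal L$. Set
\[
\kappa=\frac{\E R^4}{(\E R^2)^2}-3\theta,
\]
so that $\kappa/\theta$ is the excess kurtosis of $X_{11}$. The condition $|\kappa|\ge1/10$ below holds for \emph{every} $R$ if $\theta\le3/10$, and for Gaussian $R$ if $\theta\le 1/2$. Running time counts arithmetic operations, spectral decompositions and linear programs of polynomial size.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized polynomial time algorithm with the following property. Let $X$ follow the Bernoulli-Subgaussian model with $1/n\le\theta\le1/2$ and $|\kappa|\ge1/10$, and let
\begin{equation}\label{eq:main}
p\ge C\Big(n+\frac{\log n}{\theta}+\theta^2n^2\Big).
\end{equation}
Then for every invertible $A$, with probability at least $1-1/p$, the algorithm recovers $A$ and $X$ exactly, up to order and scaling. It is given only $Y$.
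\end{theorem}

The first two terms in \eqref{eq:main} are needed by any method. If $p<n$, then $Y$ does not determine $A$. If $p\le(\log n)/(4\theta)$, then $X$ has a zero row with probability at least $1-e^{-\sqrt n}$. Thus Theorem \ref{thm:main} is optimal for every $\theta$ in the range of \cite{Ad,BN}. In particular, $O(n)$ samples suffice for $(\log n)/n\le\theta\le n^{-1/2}$. Beyond that range, $O(n\log n)$ samples suffice up to $\theta=\sqrt{(\log n)/n}$, and $O(n^{2-2a})$ samples suffice for $\theta=n^{-a}$, $0<a<1/2$.

At the price of a longer list, the last term and the condition on $\kappa$ can both be removed.

\begin{theorem}\label{thm:tuples}
There are absolute constants $C,C_1$ such that the following holds. Let $X$ follow the Bernoulli-Subgaussian model with $1/n\le\theta\le1/2$ and $p\ge C(n+\theta^{-1}\log n)$. Let $\mathcal L$ consist of all sums of $k=\lceil C_1(\theta^2n+\log p)\rceil$ distinct columns of $Y$. Then for every invertible $A$, ER-SpUD followed by Greedy recovers $A$ and $X$ with probability at least $1-1/p$.
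\end{theorem}

\paragraph{Remark.} Sun, Qu and Wright conjectured that $O(n\log n)$ samples should suffice also for large $\theta$ (see \cite{Ad}). Theorem \ref{thm:tuples} confirms this in time $p^{O(k)}$. For polynomial time the question remains open: we do not prove that the term $\theta^2n^2$ is necessary. There is evidence that it is. Up to logarithms, low-degree polynomials fail below $\theta^2n^2$ samples for a single sparse vector planted in a Gaussian subspace \cite{MW}, and below $n^2$ samples for independent component analysis \cite{AY}. Neither result is a lower bound for the present model. We also note that the degree of our polynomial running time is large.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:tuples}}

We first state two propositions and deduce the theorems from them. The propositions are proved in Sections \ref{sec:l1}--\ref{sec:forms}.

The letters $C,c$ denote positive absolute constants. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for a two-sided bound. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\circ$ is the entrywise product. The columns of $X$ are $x_1,\dots,x_p$. A generic column is $x$, with coordinates $x(a)=\chi(a)R(a)$. We put $s=\theta n\ge1$.

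After multiplying $A$ by a scalar we have
\begin{equation}\label{eq:norm}
\E R=0,\qquad\E R^2=1,\qquad\|R\|_{\psi_2}\le C.
\end{equation}
Nothing else about $R$ will be used. These conditions imply $\p(R\ge c)\ge c$ and $\p(R\le-c)\ge c$.

Standard tools (the Bernstein inequality for scalars and matrices, decoupling, perturbation of eigenvectors) can be found in \cite{V}. We often use the Hanson--Wright inequality: if $\zeta$ has independent centered coordinates with bounded $\psi_2$ norms, then for $q\ge1$
\[
\|\zeta^TB\zeta-\E\zeta^TB\zeta\|_{L_q}\lesssim\sqrt q\|B\|_F+q\|B\|.
\]
Applying it conditionally on $\chi$, and then Bernstein's inequality to $\sum_a\chi(a)\|Ve_a\|^2$, we get for every matrix $V$
\begin{equation}\label{eq:Vx}
\big\|\,\|Vx\|^2\big\|_{L_q}\lesssim\theta\|V\|_F^2+q\|V\|^2.
\end{equation}

The first proposition refines the uniform law of large numbers of \cite{Ad}, with the $\ell_1$ ball replaced by the unit ball of the norm $N$. Put
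\[
N(z)=\E|\ip zx|,\qquad\|h\|_\theta=\max\big(\theta^{-1}\|h\|_\infty,\ \theta^{-1/2}\|h\|\big).
\]

\begin{prop}\label{prop:l1}
For all $z,h\in\R^n$ we have $\ip zh\lesssim N(z)\|h\|_\theta$. Let $\max(2,\log n)\le q\le p\theta$, and fix $a_1,\dots,a_p\in[-1,1]$ and $I\subseteq[p]$. Then the random variables
\[
\Big\|\sum_{i=1}^pa_ix_i\Big\|_\theta\qquad\text{and}\qquad\sup_{N(z)\le1}\Big|\sum_{i\in I}\big(|\ip z{x_i}|-N(z)\big)\Big|
\]
have $L_q$ norm at most $C\sqrt{p(n+q/\theta)}$.
\end{prop}

The second proposition constructs the list. It is the main part of the paper.

\begin{prop}\label{prop:list}
For every sufficiently small $\delta>0$ there are $n_0,C_0$ and a randomized polynomial time algorithm with the following property. Assume \eqref{eq:norm}, $n\ge n_0$, $1/n\le\theta\le1/2$ and $|\kappa|\ge1/10$. Given $\theta$ and $p_0=\lceil C_0(n+\theta^{-1}\log n+s^2)\rceil$ columns of $Y$, the algorithm returns a list of vectors. With probability at least $1-n^{-2}$, for every $j\in[n]$ the list contains a vector $Ab$ with $\min_\pm\|b\pm e_j\|\le C\delta$.
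\end{prop}

\subsection{Main steps of the proofs}

Throughout this subsection $p\ge C(n+\theta^{-1}\log n)$ with $C$ large. Since $\theta\ge1/n$, this makes $p\theta/\log p$ as large as we wish.

\step{1}{The linear program.}

As in \cite{SWW}, the substitution $z=A^Tw$, $b=A^{-1}r$ turns the program into
\begin{equation}\label{eq:LP}
\text{minimize }\|z^TX\|_1\quad\text{subject to }\ip bz=1.
\end{equation}
Write $b_{-j}=b-b_je_j$.

\begin{lemma}\label{le:LP}
There is $c_0>0$ such that, with probability at least $1-p^{-2}$, the following holds for all $j$ and all $b\ne0$. If $\max(\|b_{-j}\|_\infty,\sqrt\theta\|b_{-j}\|)\le c_0|b_j|$, then $e_j/b_j$ is the only solution of \eqref{eq:LP}.
\end{lemma}

\begin{proof}
Fix $j$ and let $I=\{i:X_{ji}=0\}$. With probability $1-Ce^{-cp\theta}$ we have $|I|\ge p/3$ and $\|e_j^TX\|_1\le2p\theta$. Condition on the $j$-th row and apply Proposition \ref{prop:l1} to the other rows, with $q=4\log p$. With probability $1-2p^{-4}$, for all $h\perp e_j$,
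\[
\sum_{i\in I}|\ip h{x_i}|+\sum_{i\notin I}\sgn(X_{ji})\ip h{x_i}\ge\frac p4N(h).
\]
Let $b_j=1$. A feasible point has the form $z=(1-\ip{b_{-j}}h)e_j+h$ with $h\perp e_j$. Using $|\ip z{x_i}|\ge\sgn(X_{ji})\ip z{x_i}$ for $i\notin I$, we obtain
\[
\|z^TX\|_1-\|e_j^TX\|_1\ge\frac p4N(h)-2p\theta|\ip{b_{-j}}h|\ge p\Big(\frac14-Cc_0\Big)N(h).
\]
For small $c_0$ this is positive unless $h=0$. A union bound over $j$ ends the proof.
\end{proof}

\step{2}{The rows of $X$ are the sparsest vectors in its row space.}

For $p\ge Cn\log n$ a statement of this kind appears in \cite{SWW}.

\begin{lemma}\label{le:sparse}
With probability at least $1-p^{-2}$, no row of $X$ vanishes, and whenever $z$ has at least two nonzero coordinates, $z^TX$ has larger support than every row of $X$.
\end{lemma}

\begin{proof}
Let $\theta_\pm=\p(\pm X_{11}>0)\ge c\theta$ and $\theta'=\theta_++\theta_-\le1/2$. Suppose that $z$ has $k\ge2$ nonzero coordinates. Conditioning on all but two of the corresponding coordinates of $x$ and using the Cauchy--Schwarz inequality, we get
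\[
\p(\ip zx=0)\le\sum_t\p(X_{11}=t)^2\le(1-\theta')^2+\theta_+^2+\theta_-^2\le1-(1+c_1)\theta'
\]
for an absolute $c_1>0$. The atoms of $R$ have mass at most $1-c$, so we also have $\p(\ip zx\ne0)\ge c\min(1,k\theta)$. By Chernoff's bound, with probability $1-2ne^{-cp\theta}$ each row has between $1$ and $(1+c_1/2)\theta'p$ nonzero entries.

Fix $J\subseteq[n]$ with $|J|=k\ge2$, and $I\subseteq[p]$ with $|I|<k$. Let $F\subseteq\R^J$ be spanned by the restrictions to $J$ of the columns indexed by $I$, and condition on these columns. Suppose that $F$ is orthogonal to some vector with support exactly $J$. Then the other restricted columns fall outside $F$ independently, each with probability at least $\max((1+c_1)\theta',c\min(1,k\theta))$. As $k/p$ is small, more than $(1+c_1/2)\theta'p$ of them do so, except with probability $\exp(-cp\min(1,k\theta))$. For given $k$, the number of pairs $(J,I)$ is at most $\min((np)^k,(2ep/n)^n)$. Using the first bound for $k\theta\le1$ and the second otherwise, we can take a union bound over all pairs.

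Now let $z$ have support $J$. Choose $I$ to index a basis of the span of the restricted columns orthogonal to $z$. Then $\ip z{x_i}\ne0$ exactly when the $i$-th restricted column lies outside $F$.
\end{proof}

On this event $X$ has rank $n$, and Greedy succeeds whenever nonzero multiples of all the rows have been stored. Any other stored vectors are harmless.

\step{3}{Conclusion of the proof of Theorem \ref{thm:main}.}

Let $\tilde\theta\in[\theta,2\theta)$ be a power of two. Multiplying $R$ by an independent Bernoulli variable with mean $\theta/\tilde\theta$ and normalizing again, we can view $X$ as a matrix with parameter $\tilde\theta\le1/2$. Condition \eqref{eq:norm} persists and $|\kappa|$ does not decrease.

Fix $\delta$ so small that the vectors $b$ of Proposition \ref{prop:list} satisfy the condition of Lemma \ref{le:LP}. For each power of two in $[1/n,1/2]$, run the algorithm of that proposition on $\lfloor p/p_0\rfloor$ disjoint groups of columns. Let $\mathcal L$ be the union of the outputs. For the correct value $\tilde\theta$ we have $p\ge2p_0$ and $p_0\lesssim n^2$. Hence, if $n_0$ is large, all the groups fail with probability at most $n^{-2\lfloor p/p_0\rfloor}\le1/(2p)$. Lemmas \ref{le:LP} and \ref{le:sparse} now give the theorem for $n\ge n_0$.

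For $n<n_0$ we store $w^TY$ for a normal $w$ of every hyperplane spanned by $n-1$ columns of $Y$. This finds each row. Indeed, the $x_i$ with $X_{ji}=0$ span $e_j^\perp$, since otherwise some $z=e_j+h$ with $0\neq h\perp e_j$ would contradict Lemma \ref{le:sparse}. \qed

\step{4}{Conclusion of the proof of Theorem \ref{thm:tuples}.}

Fix $j$. If $C$ is large compared with $C_1$, then with probability $1-e^{-cp\theta}$ the $j$-th row has at least $k$ entries exceeding $c$. Let $b$ be the sum of the first $k$ corresponding columns, so that $b_j\ge ck$. Condition on the $j$-th row. Use the subgaussian tail bound, and \eqref{eq:Vx} with $V=[I,\dots,I]$ applied to the stacked columns. With probability $1-p^{-3}$ they give
\[
\|b_{-j}\|_\infty^2\lesssim k\log p,\qquad\|b_{-j}\|^2\lesssim k(\theta n+\log p).
\]
For large $C_1$, Lemma \ref{le:LP} applies to $b$. It remains to take a union bound over $j$ and use Lemma \ref{le:sparse}. \qed

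\section{Proof of Proposition \ref{prop:l1}}\label{sec:l1}

Conditionally on $\chi$, the $L_1$, $L_2$ and $L_4$ norms of $\ip zx$ are comparable. Thus $N(z)\gtrsim\E\|z\circ\chi\|$. Let $\|h\|_\theta\le1$ and $w_a=|h_a|/\theta$. Then $w_a\le1$ and $\E\|w\circ\chi\|^2\le1$. By the Cauchy--Schwarz and Markov inequalities,
\begin{align*}
\sqrt3\,\E\|z\circ\chi\|&\ge\E\sum_a|z_a|w_a\chi(a)\mathbf 1_{\{\|w\circ\chi\|^2\le3\}}\\
&\ge\sum_a|z_ah_a|\,\p\Big(\sum_{b\ne a}w_b^2\chi(b)\le2\Big)\ge\frac12\ip zh.
\end{align*}
This is the first claim.

Let $S=\sum_ia_ix_i$. Bernstein's inequality and $\log n\le q\le p\theta$ show that $\|S\|_\infty$ has $L_q$ norm at most $C\sqrt{p\theta q}$, and that $\nu=\max_a\sum_i\chi_{ai}$ has $L_q$ norm at most $Cp\theta$. Given $\chi$, the coordinates of $S$ are independent and centered, with $\psi_2$ norms at most $C\sqrt\nu$. Hence $\|S\|$ has $L_q$ norm at most $C\sqrt{p\theta(n+q)}$. The bound on $\|S\|_\theta$ follows.

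For the supremum we argue as in \cite{Ad}. By symmetrization and Talagrand's contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT}, its $L_q$ norm is at most four times that of
\[
\sup_{N(z)\le1}\Big|\Big\langle z,\sum_{i\in I}\epsilon_ix_i\Big\rangle\Big|\lesssim\Big\|\sum_{i\in I}\epsilon_ix_i\Big\|_\theta,
\]
where the $\epsilon_i$ are independent random signs. Conditionally on the signs, we have just bounded the right-hand side. \qed

\section{Proof of Proposition \ref{prop:list}}\label{sec:list}

The plan is as follows. We find a space of quadratic forms which are close to diagonal in the unknown coordinates. We use it to find, for each $j$, a subspace of dimension $O(s)$ which nearly contains the $j$-th column of the dictionary. In that subspace a random contraction of the fourth cumulant isolates the column.

Several ingredients have precedents. Flattenings of the fourth moment, and Gaussian contractions which succeed with inverse polynomial probability, are used in \cite{MSS,SS}; see also \cite{AY}. Recovering a subspace from a covariance matrix reweighted by one sample is the idea of \cite{NW}. Spectral truncation of heavy-tailed matrices follows \cite{Mi}.

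We choose small constants in the order $\delta,\theta_0,\eps$, with $\theta_0\le\delta^2$, and then take $n$ large. The constant in $\lesssim$ is still absolute. The constant in $\lesssim_*$ may depend on $\delta$ and $\theta_0$, but not on $\eps$. ``With high probability'' (w.h.p.) means with probability $1-O(n^{-5})$. Set
\[
q=10\log n,\qquad m=\lceil\eps^{-2}(n+\theta^{-1}\log n+s^2)\rceil\le n^3.
\]
A bound in $L_q$ gives a bound w.h.p., and a maximum of polynomially many variables costs only a constant factor in $L_q$. Since $s\log n\lesssim s^2+n$, we have
\begin{equation}\label{eq:m}
(1+s\theta)(s+\log n)\lesssim\eps^2m\theta.
\end{equation}
We split the data into blocks numbered $0,\dots,6$, each made of $m$ pairs of columns $(x_i,x_i')$. It suffices to find $e_j$ w.h.p.\ for a fixed $j$. At every step we condition on the earlier blocks.

\subsection{Auxiliary estimates}

A centered variable $R$ with $\|R\|_{\psi_2}\le C$ satisfies
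\begin{equation}\label{eq:cx}
\E f(R)\le\E f(C'g)\quad\text{for every convex }f,
\end{equation}
where $g$ is standard Gaussian. Indeed, it is enough to check $f(y)=(\pm y-t)_+$ for $t\ge0$. The left side is then at most $Ce^{-ct^2}$ and the right side is at least $cC'e^{-t^2/C'^2}$.

We write $\diag B$ for the diagonal part of a matrix and $\off B=B-\diag B$.

\begin{lemma}\label{le:wishart}
Let $Z=(\sigma_{ai}R_{ai})$ be an $n\times m$ matrix, where $0\le\sigma_{ai}\le\sigma_*$ are deterministic and the $R_{ai}$ are independent and satisfy \eqref{eq:norm}. Let $\sigma_C^2=\max_i\sum_a\sigma_{ai}^2$ and $\sigma_R^2=\max_a\sum_i\sigma_{ai}^2$. For $t\ge\log n$,
\[
\big\|\,\|\off(ZZ^T)\|\,\big\|_{L_t}\lesssim\sigma_C\sigma_R+\sigma_C^2+\sigma_R\sigma_*\sqrt t+\sigma_*^2t=:\Phi(t).
\]
\end{lemma}

\begin{proof}
The matrix $\off(ZZ^T)$ is affine in each entry of $Z$, so by \eqref{eq:cx} we may assume that the entries are Gaussian. Cai, Han and Zhang \cite{CHZ} proved that in this case $F=\|ZZ^T-\E ZZ^T\|$ satisfies $\E F\lesssim\Phi(\log n)$. Apply their result to a block diagonal matrix built from $k$ independent copies of $Z$. The maximum of $k$ copies of $F$ then has mean at most $C\Phi(\log(kn))$, whence $\p(F>2C\Phi(\log(kn)))\le1/k$. Integrate this tail bound and use $\|\off(ZZ^T)\|\le2F$.
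\end{proof}

Let $X_1$ be an $n\times m$ matrix from our model. Apply the lemma conditionally on $\chi$, and Bernstein's inequality to $\sigma_C^2$, $\sigma_R^2$ and the diagonal of $X_1X_1^T$. For $t\asymp\log n$ this gives
\begin{equation}\label{eq:cov}
\big\|\,\|X_1X_1^T-m\theta I\|\,\big\|_{L_t}\lesssim\sqrt{m\theta(s+\log n)}\lesssim\eps m\theta.
\end{equation}

Let $\cS$ be the space of symmetric $n\times n$ matrices, with $\ip BF=\tr(BF)$. For $B\in\cS$ put
\[
\rho_a(B)=B_{aa}^2+\theta\|Be_a\|^2,\qquad\rho(B)=\sum_a\rho_a(B)=\|\diag B\|_F^2+\theta\|B\|_F^2.
\]
For a pair of independent columns $(x,x')$ define
\[
H=xx^T-x'x'^T,\qquad\tilde H=xx'^T+x'x^T,\qquad Z(B)=\frac{\ip BHH-\ip B{\tilde H}\tilde H}{2\theta}.
\]
A direct computation gives
\begin{equation}\label{eq:mean}
\E\ip BHH=2\theta\kappa\diag B+4\theta^2B,\qquad\E\ip B{\tilde H}\tilde H=4\theta^2B,\qquad\E Z(B)=\kappa\diag B.
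\end{equation}
In particular $\E\ip BH^2+\E\ip B{\tilde H}^2\lesssim\theta\rho(B)$. We can also write
\begin{equation}\label{eq:split}
\ip BH=B_{jj}x(j)^2+\beta x(j)+\gamma,\qquad\E\beta=0,\quad\E\beta^2\le4\rho_j(B),\quad\E\gamma^2\lesssim\theta\rho(B),
\end{equation}
where $(\beta,\gamma)$ is independent of $x(j)$. The last bound holds because $\gamma=\ip BH$ when $\chi(j)=0$.

\begin{lemma}\label{le:var}
If $\|V\|\le2$, $\rank V\le d$ and $\|z\|\le2$, then
\[
\E\|VZ(B)z\|^2\lesssim(1+\theta d)\Big(\rho(B)+\theta^{-1}\sum_az_a^2\rho_a(B)\Big).
\]
\end{lemma}

\begin{proof}
We have
\[
\|VZ(B)z\|\lesssim\theta^{-1}\big(|\ip BH|+|\ip B{\tilde H}|\big)\big(\|Vx\|+\|Vx'\|\big)\big(|\ip zx|+|\ip z{x'}|\big).
\]
Condition on $\chi,\chi'$ and put $\eta_a=\max(\chi(a),\chi'(a))$. Bounding the three factors in $L_6$ by the Hanson--Wright inequality, we get
\[
\E\|VZ(B)z\|^2\lesssim\theta^{-2}\sum_{a,b}z_a^2\|Ve_b\|^2\,\E\eta_a\eta_bQ,
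\]
where
\[
Q=\Big(\sum_kB_{kk}(\chi(k)-\chi'(k))\Big)^2+\sum_{k,l}B_{kl}^2\eta_k\eta_l.
\]
Separate the terms of $Q$ which involve the indices $a,b$. This gives
\[
\E(Q\mid\eta_a=\eta_b=1)\lesssim\theta\rho(B)+\rho_a(B)+\rho_b(B)+B_{ab}^2.
\]
The conditioning event has probability at most $2\theta$ if $a=b$, and at most $4\theta^2$ otherwise. Now sum over $b$, using $\|Ve_b\|\le2$, $\sum_b\|Ve_b\|^2\le4d$ and $\theta\sum_bB_{ab}^2\le\rho_a(B)$.
\end{proof}

The next lemma turns second moment bounds into a high probability bound, at the cost of enumerating subsets.

\begin{lemma}\label{le:subset}
Let $\eta_1,\dots,\eta_\ell$ be i.i.d.\ vectors in a Hilbert space, with $\E\|\eta_1\|^2\le v$ and $\E\ip{\eta_1}h^2\le w\|h\|^2$ for all $h$. With probability at least $1-e^{-c\ell}$ there is a nonempty $I\subseteq[\ell]$ such that $\||I|^{-1}\sum_{i\in I}\eta_i\|\lesssim\sqrt{v/\ell}+\sqrt w$.
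\end{lemma}

\begin{proof}
Go through the indices in order, and let $S$ be the sum of the vectors accepted so far. Accept $\eta_i$ if $\|\eta_i\|^2\le8v$ and $\ip{\eta_i}S^2\le8w\|S\|^2$. Given the past, this has probability at least $3/4$. So at least $\ell/2$ vectors are accepted with probability $1-e^{-c\ell}$. The largest value $M$ of $\|S\|$ satisfies $M^2\le8\ell v+2\ell\sqrt{8w}\,M$.
\end{proof}

\subsection{Construction of the list}

\step{1}{Whitening (block 0).}

Compute $\Sigma=(m\theta)^{-1}\sum_iAx_i(Ax_i)^T$ and multiply all the data by $\Sigma^{-1/2}$. We have $\Sigma^{-1/2}A=OW$, where $O$ is orthogonal and $W=((m\theta)^{-1}\sum_ix_ix_i^T)^{-1/2}$. All later operations commute with orthogonal changes of coordinates, so we may assume $O=I$. Put $G=W^2$. By \eqref{eq:cov}, w.h.p.
\[
\|W-I\|+\|G-I\|\lesssim\eps.
\]
The algorithm now sees the vectors $Wx$, and hence the matrices $WHW$ and $W\tilde HW$. Call $B\in\cS$ \emph{available} if $W^{-1}BW^{-1}$ has been computed. For such $B$ one can compute $\ip BH$ and $WZ(B)W$.

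\step{2}{Almost diagonal quadratic forms (blocks 1 and 2, used only if $\theta>n^{-1/2}$).}

The following lemma is proved in Section \ref{sec:forms}.

\begin{lemma}\label{le:forms}
Let $\theta>n^{-1/2}$. One can compute available matrices $B_1,\dots,B_n$ such that w.h.p.\ the map $\cB(u)=\sum_ku_kB_k$ satisfies
\[
\|u\|^2\lesssim\|\diag\cB(u)\|_F^2\le\rho(\cB(u))\lesssim\|u\|^2\qquad(u\in\R^n).
\]
Moreover, if $\theta\le\theta_0$, then $\sum_k\rho_a(B_k)\lesssim s\theta$ for all $a$.
\end{lemma}

\step{3}{A form which detects the $j$-th coordinate (blocks 3 and 4, used only if $\theta\le\theta_0$).}

\begin{lemma}\label{le:seed}
Let $\theta\le\theta_0$. One can compute polynomially many available matrices such that w.h.p.\ one of them satisfies
\begin{equation}\label{eq:seed}
|B_{jj}|\ge c,\qquad\rho_j(B)\le C,\qquad\rho(B)\le Cs.
\end{equation}
\end{lemma}

\begin{proof}
Write $\E_j,\p_j$ for conditioning on $\chi(j)=1$. An event of $\p_j$-probability at least $c$ occurs w.h.p.\ for some pair in block 3, because $m\theta\ge\eps^{-2}\log n$.

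\emph{The case $\theta\le n^{-1/2}$.} For each pair in block 3 take $B=zz^T$, where $z=Gx$. With $\p_j$-probability at least $c$, we have $|R(j)|\ge c$ and the sign of $R(j)$ agrees with that of $\sum_{a\ne j}G_{ja}x(a)$. Then $|z_j|\ge c/2$. Moreover $\E_jz_j^4\lesssim1$ and $\E_j(\|z\|^2+\|z\|_4^4)\lesssim s$. We have
\[
\rho_j(B)=z_j^4+\theta z_j^2\|z\|^2,\qquad\rho(B)=\|z\|_4^4+\theta\|z\|^4,\qquad s\theta\le1.
\]
By Markov's inequality, \eqref{eq:seed} holds with $\p_j$-probability bounded below.

\emph{The case $\theta>n^{-1/2}$.} Now $s\theta\ge1$ and $n\le s^2$. For each pair in block 3 put $\xi=(\ip{B_k}H)_{k\le n}$ and $B^0=\cB(\xi)$. Let $g=Ge_j$. We claim that with $\p_j$-probability bounded below,
\begin{equation}\label{eq:B0}
\Big|\sum_ag_a^2B^0_{aa}\Big|\ge c,\quad\sum_ag_a^2(B^0_{aa})^2\le C,\quad\sum_ag_a^2\rho_a(B^0)\le Cs\theta,\quad\rho(B^0)\le Cs.
\end{equation}

Define $\lambda_a\in\R^n$ by $\cB(u)_{aa}=\ip{\lambda_a}u$. By Lemma \ref{le:forms}, the square matrix with rows $\lambda_a$ has all singular values of order one, so $\|\lambda_a\|\asymp1$. Since $\ip u\xi=\ip{\cB(u)}H$, \eqref{eq:split} gives
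\[
\E_j\ip u\xi^2\lesssim\theta\rho(\cB(u))+\rho_j(\cB(u))\lesssim\|u\|^2.
\]
It follows that
\begin{gather*}
\E_j(B^0_{aa})^2\lesssim1,\qquad\E_j\rho_a(B^0)\lesssim\sum_k\rho_a(B_k)\lesssim s\theta,\\
\E_j\rho(B^0)\lesssim\E_j\|\xi\|^2\lesssim\sum_k\big(\theta\rho(B_k)+\rho_j(B_k)\big)\lesssim s.
\end{gather*}
Next, $\sum_ag_a^2B^0_{aa}=\ip{\cB(w)}H$ with $w=\sum_ag_a^2\lambda_a$. Here $\|w\|\lesssim1$ and $\cB(w)_{jj}=\ip w{\lambda_j}\ge c$, because $\|g-e_j\|\lesssim\eps$. Apply \eqref{eq:split} to $\cB(w)$. Given $(\beta,\gamma)$, we have $|R(j)|\ge c$ and $\beta R(j)\ge0$ with probability at least $c$. Also $\E\gamma^2\lesssim\theta_0$. For small $\theta_0$, the first inequality in \eqref{eq:B0} therefore has $\p_j$-probability bounded below. Markov's inequality gives the other three, and the claim follows.

Fix $B^0$ satisfying \eqref{eq:B0}. Split block 4 into $\ell=\lceil C\log n\rceil$ groups of $\lfloor m/\ell\rfloor$ pairs. For each nonempty set of groups, let $\hat Z$ be the average of $Z=Z(B^0)$ over these groups, and output $B=G\hat ZG$. (The algorithm does this for every $B^0$.) Equip $\cS$ with the Hilbert norm
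\[
\|E\|_*^2=\|Eg\|^2+\rho(GEG)/s.
\]
Lemma \ref{le:var} and \eqref{eq:B0} give $\E\|Zg\|^2\lesssim s^2$, and $\E(z^TZg)^2\lesssim s$ for $\|z\|\le1$. Applying the same lemma to each diagonal entry and each column of $GZG$, we get
\[
\E\rho(GZG)\lesssim(1+\theta s)(n+\theta^{-1})\rho(B^0)\lesssim s^3.
\]
Thus $\E\|Z\|_*^2\lesssim s^2$.

If $F\in\cS$ and $\|F\|_F\le1$, the Hanson--Wright inequality gives $|\ip FH|+|\ip F{\tilde H}|\lesssim\log n$ outside an event of probability $n^{-20}$. That event makes a negligible contribution to $\E\ip FZ^2$, by the Cauchy--Schwarz inequality. Hence
\[
\E\ip FZ^2\lesssim\theta^{-1}s\log^2n=n\log^2n.
\]
Every functional of norm one on $(\cS,\|\cdot\|_*)$ has the form $E\mapsto z^TEg+Cs^{-1/2}\ip FE$ with $\|z\|,\|F\|_F\le1$. So its value at $Z$ has variance at most $Cs\log^2n$.

Apply Lemma \ref{le:subset} to the centered group averages, with $v\lesssim\ell s^2/m$ and $w\lesssim\ell s(\log n)^2/m=o(1)$. W.h.p.\ some set of groups gives $\hat Z=\kappa\diag B^0+E$ with $\|E\|_*\lesssim\eps$. For that set, \eqref{eq:B0} yields
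\begin{gather*}
|B_{jj}|\ge|\kappa|\Big|\sum_ag_a^2B^0_{aa}\Big|-C\eps\ge c,\qquad\|Be_j\|\lesssim\|(\diag B^0)g\|+\eps\lesssim1,\\
\rho(B)\lesssim\|\diag B^0\|_F^2+\eps^2s\lesssim s.\qedhere
\end{gather*}
\end{proof}

\step{4}{A subspace of dimension $O(s)$ (block 5).}

If $\theta>\theta_0$, set $\Pi=I$. Otherwise let $\psi_L(y)=\max(-L,\min(y,L))$, and take $L=L_0\sqrt{1+s\theta}$ with a large absolute constant $L_0$. For each matrix $B$ from Step 3 define
\[
M=\frac1{2m\theta}\sum_{i=1}^m\psi_L(\ip B{H_i})H_i.
\]
Let $\Pi$ be the projection onto the eigenvectors of $WMW$ whose eigenvalues have modulus greater than $\delta$.

\begin{lemma}\label{le:proj}
If $\theta>\theta_0$, or if $B$ satisfies \eqref{eq:seed}, then w.h.p.\ $\rank\Pi\lesssim_*s$ and $\|\Pi e_j-e_j\|\lesssim\delta$.
\end{lemma}

\begin{proof}
The case $\theta>\theta_0$ is trivial. Otherwise let $\bar M=\E M$. By symmetrization and the contraction principle for bounded multipliers \cite[Theorem 4.4]{LT}, the $L_q$ norm of $\|M-\bar M\|$ is at most $L/(m\theta)$ times that of $\|\sum_i\epsilon_iH_i\|$. The $H_i$ have a symmetric distribution, so \eqref{eq:cov} and \eqref{eq:m} show that w.h.p.
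\[
\|M-\bar M\|\lesssim L\sqrt{(s+\log n)/(m\theta)}\lesssim\eps.
\]
For $F\in\cS$ we have
\[
|\ip F{\bar M}|\le\theta^{-1}\|\ip BH\|_{L_2}\|\ip FH\|_{L_2}\lesssim\sqrt s\,\|F\|_F.
\]
Thus $\|\bar M\|_F^2\lesssim s$, and Weyl's inequality gives $\rank\Pi\lesssim s/\delta^2$.

Exchanging $x$ and $x'$ shows that $\bar M=\theta^{-1}\E\psi_L(\ip BH)xx^T$ and $\E\psi_L(\ip BH)=0$. In the notation of \eqref{eq:split}, with $R=R(j)$, put
\[
U=B_{jj}R^2+\beta R,\qquad\Delta=\psi_L(\gamma+U)-\psi_L(\gamma),
\]
so that $|\Delta|\le|U|$. For $a\ne j$ we have $\bar M_{aj}=\E\Delta Rx(a)$, since $\E R=0$. By Bessel's inequality,
\[
\sum_{a\ne j}\bar M_{aj}^2\le\theta\,\E\Delta^2R^2\lesssim\theta.
\]
On the diagonal, $\bar M_{jj}=\E\psi_L(\gamma)+\E\Delta R^2$, while $\E\psi_L(\gamma)+\theta\E\Delta=0$. Hence $\bar M_{jj}=\E\Delta(R^2-\theta)$. Now $\Delta=U$ outside an event of probability at most $C(1+s\theta)/L^2=C/L_0^2$. By the Cauchy--Schwarz inequality,
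\[
\bar M_{jj}=\E U(R^2-\theta)+O(1/L_0)=B_{jj}(\E R^4-\theta)+O(1/L_0).
\]
For large $L_0$ this gives $|\bar M_{jj}|\ge c$. Altogether,
\[
\|(WMW)W^{-1}e_j-\bar M_{jj}We_j\|\lesssim\sqrt{\theta_0}+\eps.
\]
Apply $I-\Pi$ and use $\|(I-\Pi)WMW\|\le\delta$. We get $\|(I-\Pi)We_j\|\lesssim\delta$, which proves the lemma.
\end{proof}

\step{5}{A random contraction (block 6).}

The algorithm performs this step for every $\Pi$ from Step 4. We analyze it for one which satisfies the conclusion of Lemma \ref{le:proj}. Let $d=\rank\Pi$.

If $\theta>n^{-1/2}$, let $\cB$ be the map of Lemma \ref{le:forms}, defined on $\mathcal U=\R^n$. If $\theta\le n^{-1/2}$, let $\cB(u)=WuW$ on $\mathcal U=\{u\in\cS:u=\Pi u\Pi\}$, equipped with the Frobenius norm. Let $(f_k)$ be an orthonormal basis of $\mathcal U$. In both cases
\begin{equation}\label{eq:family}
\dim\mathcal U\lesssim_*n,\qquad\rho(\cB(u))\lesssim\|u\|^2,\qquad\max_a\sum_k\rho_a(\cB(f_k))\lesssim_*s,
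\end{equation}
and there is $u^*\in\mathcal U$ with $\|u^*\|\lesssim1$ and $\|\diag\cB(u^*)-e_je_j^T\|\lesssim\delta$.

In the first case all this follows from Lemma \ref{le:forms}, using $n\le s/\theta_0$ when $\theta>\theta_0$. In the second case $\dim\mathcal U\le d^2\lesssim_*s^2\le n$, the last sum in \eqref{eq:family} is at most $C(1+\theta d)$, and we take $u^*=\Pi e_je_j^T\Pi$.

By \eqref{eq:family} and Gaussian concentration, there is a symmetric set $\mathcal K\subseteq\mathcal U$ of standard Gaussian measure at least $1/2$ on which
\[
\|u\|^2\lesssim_*n,\qquad\|\diag\cB(u)\|\lesssim\sqrt{\log n},\qquad\max_a\rho_a(\cB(u))\lesssim_*s+\log n.
\]
Let $t=\delta^{-1}\sqrt{\log n}$. By symmetry of $\mathcal K$, the set $tu^*+\mathcal K$ has measure at least $\frac12e^{-t^2\|u^*\|^2/2}\ge n^{-C/\delta^2}$. Draw $\lceil n^{1+C/\delta^2}\rceil$ standard Gaussian vectors in $\mathcal U$. W.h.p.\ one of them, say $u$, lies in $tu^*+\mathcal K$. Then $B=\cB(u)$ satisfies
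\[
\rho(B)\lesssim_*n,\qquad\max_a\rho_a(B)\lesssim_*s+\log n,\qquad\|\diag B-te_je_j^T\|\lesssim\delta t.
\]
Put $V=\Pi W$ and $T=VZ(B)V^T$. By \eqref{eq:mean}, $\|\E T-\kappa te_je_j^T\|\lesssim\delta t$. By Lemma \ref{le:var} and \eqref{eq:m},
\[
\sigma^2:=\|\E T^2\|\lesssim_*(1+s\theta)(s+\log n)/\theta\lesssim\eps^2m.
\]
We take $\eps$ so small that $\sigma^2\le m$.

Let $\hat T$ be the average of $\psi_L(T)$ over block 6, where now $L=m/\sqrt{\log n}$ and $\psi_L$ acts on eigenvalues. Since $|y-\psi_L(y)|\le y^2/L$, we have $\|\E\hat T-\E T\|\le\sigma^2/L$. The matrix Bernstein inequality then gives, w.h.p.,
\[
\|\hat T-\E T\|\lesssim\frac{\sigma^2}L+\sigma\sqrt{\frac{\log n}m}+\frac{L\log n}m\lesssim\sqrt{\log n}=\delta t.
\]
Recall that $|\kappa|\ge1/10$. A unit eigenvector $v$ of $\hat T$ for the eigenvalue of largest modulus is therefore within $C\delta$ of $\pm e_j$.

For every $\Pi$ and every Gaussian vector drawn, the algorithm adds $\Sigma^{1/2}v=AW^{-1}v$ to the list. The list has polynomial length, and w.h.p.\ it contains the required vector for the index $j$. A union bound over $j$ proves Proposition \ref{prop:list}. \qed

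\section{Proof of Lemma \ref{le:forms}}\label{sec:forms}

We keep the conventions of Section \ref{sec:list}. The matrices $W$ and $G$ are fixed.

\subsection{The case $\theta>\theta_0$}

We use the following case of the theorem of Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT}. Let $\zeta_1,\dots,\zeta_m$ be i.i.d.\ centered vectors in $\R^D$, with $m\ge D$. Assume that $\|\ip{\zeta_1}y\|_{\psi_1}\le C$ for unit vectors $y$, and that $\max_i\|\zeta_i\|\le C\sqrt D$ with probability at least $1-e^{-\sqrt D}$. Then, with probability at least $1-2e^{-c\sqrt D}$, the empirical second moment matrix is within $C'\sqrt{D/m}$ of its mean in operator norm.

By the Hanson--Wright inequality, this applies to the matrices $H_i\in\cS$ of block 1, with $D=n(n+1)/2$. Here $\sqrt{D/m}\le\eps/\theta_0$. Replacing $H_i$ by $WH_iW$ adds an error of order $\eps$. By \eqref{eq:mean}, the operator
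\[
U\mapsto\frac1{2m\theta}\sum_i\ip U{WH_iW}WH_iW-2\theta U
\]
on $\cS$ is thus w.h.p.\ within $C\eps/\theta_0^2$ of the operator $\kappa\diag$. Let $U_1,\dots,U_n$ be orthonormal eigenvectors for its $n$ eigenvalues of largest modulus. For small $\eps$, the Davis--Kahan theorem gives $\|\off U\|_F\le\|U\|_F/4$ on their span. The matrices $B_k=WU_kW$ have the required properties.

\subsection{The case $n^{-1/2}<\theta\le\theta_0$}

Now $s\ge\sqrt n$, $s\theta\ge1$ and $m\ge\eps^{-2}s^2$. In general $m$ is much smaller than $\dim\cS$, so we work with a kernel matrix between two independent blocks. We need three known results.

\emph{Gaussian matrices.} Let $\Xi$ be a centered $m\times m$ matrix with jointly Gaussian entries. Put $\sigma^2=\max(\|\E\Xi\Xi^T\|,\|\E\Xi^T\Xi\|)$, and let $v^2$ be the norm of the covariance matrix of its $m^2$ entries. Bandeira, Boedihardjo and van Handel \cite{BBvH} proved that $\E\|\Xi\|\lesssim\sigma+v\log^{3/2}m$. By Gaussian concentration,
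\begin{equation}\label{eq:free}
\big\|\,\|\Xi\|\,\big\|_{L_q}\lesssim\sigma+v\log^{3/2}n.
\end{equation}

\emph{Positive matrices.} For independent positive semidefinite matrices $S_i$ of size at most $m$ and for $t\ge\log m$, we have \cite[Theorem A.1]{CGT}
\begin{equation}\label{eq:chernoff}
\Big\|\,\big\|\sum_iS_i\big\|\,\Big\|_{L_t}\lesssim\Big\|\sum_i\E S_i\Big\|+t\big\|\max_i\|S_i\|\big\|_{L_t}.
\end{equation}

\emph{Decoupling.} Let $\zeta_a$ be independent centered variables, let $\zeta'$ be an independent copy of $\zeta$, and let $c_{ab}$ belong to a normed space. Then the $L_q$ norm of $\|\sum_{a\ne b}c_{ab}\zeta_a\zeta_b\|$ is at most four times that of $\|\sum_{a,b}c_{ab}\zeta_a\zeta_b'\|$ \cite[Section 6.1]{V}.

\begin{lemma}\label{le:hadamard}
Let $X_1,\dots,X_4$ be independent $n\times m$ matrices from the model, and let $\|G\|\le2$. Put
\[
\Xi=(X_1^TGX_2)\circ(X_3^TGX_4),\qquad\Gamma=(X_2^TX_2)\circ(X_4^TX_4).
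\]
Then the $L_q$ norms of $\|\Xi\|$ and $\|\Gamma\|$ are at most $C(\eps+\theta)m\theta$ and $Cm$, respectively.
\end{lemma}

\begin{proof}
Let $f<\infty$ be the supremum, over $\|G\|\le2$, of the $L_q$ norm of $\|\Xi\|$. We shall bound $f$ in terms of itself. In $L_t$, for any $t\asymp\log n$, the estimates \eqref{eq:Vx} and \eqref{eq:cov} give
\begin{equation}\label{eq:basic}
\max_i\|X_ke_i\|^2\lesssim s,\qquad\|X_k\|^2\lesssim m\theta.
\end{equation}
The matrix $\off\Gamma$ is four times the average, over all $I\subseteq[m]$, of the restriction of $\Gamma$ to $I\times I^c$. Each such restriction is distributed as a submatrix of $\Xi$ with $G$ the identity. Therefore
\begin{equation}\label{eq:Gamma}
\big\|\,\|\Gamma\|\,\big\|_{L_q}\lesssim s^2+f.
\end{equation}

Put $P=X_1^TGX_2$ and $V=GX_4$. Condition on $X_1,X_2,X_4$ and on the Bernoulli factors $\chi_{ai}$ of $X_3$. By \eqref{eq:cx} we may replace the remaining factors by Gaussian variables. The rows of $\Xi$ are then independent Gaussian vectors with covariances
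\[
\Sigma_i=\Delta_iV^T\Theta_iV\Delta_i,
\]
where $\Delta_i$ and $\Theta_i$ are diagonal, with entries $(P_{il})_l$ and $(\chi_{ai})_a$. Thus in \eqref{eq:free}
\[
\sigma^2=\max\Big(\max_i\tr\Sigma_i,\ \Big\|\sum_i\Sigma_i\Big\|\Big),\qquad v^2=\max_i\|\Sigma_i\|\le v_0^2:=\|V\|^2\max_{i,l}P_{il}^2.
\]
Now integrate over $\chi$. Use Bernstein's inequality for the traces, which are sums of independent terms bounded by $v_0^2$, and \eqref{eq:chernoff} for $\sum_i\Sigma_i$. Given $X_1,X_2,X_4$, the squared $L_q$ norm of $\|\Xi\|$ is at most a constant times
\begin{equation}\label{eq:three}
\theta\max_i\sum_lP_{il}^2\|Ve_l\|^2+\theta\|(P^TP)\circ(V^TV)\|+v_0^2\log^3n.
\end{equation}

We bound the three terms in $L_{q/2}$. By \eqref{eq:basic} and H\"older's inequality, the first is at most $Cm\theta^2s^2\lesssim(\eps m\theta)^2$.

For the second, note that $P^TP\preceq4\|X_1\|^2X_2^TX_2$ and $V^TV\preceq4X_4^TX_4$. By Schur's product theorem the term is at most $16\theta\|X_1\|^2\|\Gamma\|$. By \eqref{eq:basic} and \eqref{eq:Gamma}, its norm is at most $Cm\theta^2(s^2+f)$.

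For the third, condition on $z=GX_2e_l$. Bernstein's inequality bounds $P_{il}$ in $L_t$, $t\asymp\log n$, by $C(\sqrt{\theta t}\|z\|+t\|z\|_\infty)$. The norms of $\|z\|^2$ and $\|z\|_\infty^2$ are at most $Cs$ and $C\log n$. So the third term has norm at most $Cs\theta\cdot m\theta\log^6n=o((m\theta)^2)$.

We have shown that $f^2\lesssim(\eps m\theta)^2+m\theta^2f$. Hence $f\lesssim(\eps+\theta)m\theta$, and \eqref{eq:Gamma} gives the bound on $\Gamma$.
\end{proof}

Let $H^1_i$ and $H^2_l$ be the matrices $H$ of blocks 1 and 2. The algorithm computes the $m\times m$ matrix
\[
K_{il}=\ip{WH_i^1W}{WH_l^2W}
\]
and an $m\times n$ matrix $V$ whose columns are its top $n$ orthonormal right singular vectors. It sets
\[
\cB(u)=(m\theta)^{-1/2}\,G\Big(\sum_l(Vu)_lH^2_l\Big)G,\qquad B_k=\cB(e_k).
\]
These matrices are available.

For $k=1,2$, let $D_k$ and $J_k$ be the $n\times m$ matrices whose $i$-th columns are the diagonals of $H^k_i$ and of $G(\off H^k_i)G$, respectively. Put $\Lambda=G\circ G$, so that $\|\Lambda-I\|\lesssim\eps$. Then
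\[
K=D_1^T\Lambda D_2+D_1^TJ_2+J_1^TD_2+K',\qquad K'_{il}=\ip{\off H_i^1}{G(\off H_l^2)G}.
\]
We claim that the following hold w.h.p.
\begin{enumerate}
\item[(i)] All $n$ singular values of $D_k$ are of order $\sqrt{m\theta}$.
\item[(ii)] $\|J_k\|\lesssim(\sqrt\theta+\eps)\sqrt{m\theta}$.
\item[(iii)] $\|K'\|\lesssim(\eps+\theta)m\theta$.
\item[(iv)] $\|\sum_ly_l\off H^2_l\|_F^2\lesssim m\|y\|^2$ for all $y\in\R^m$.
\end{enumerate}

For (i), the entries of $D_k$ are i.i.d., symmetric and subexponential, with variance of order $\theta$. W.h.p.\ they are all at most $C\log n$ in modulus. By Bernstein's inequality after truncation at this level, w.h.p.\ the squared norms of the columns are $O(s)$ and those of the rows are of order $m\theta$. Lemma \ref{le:wishart}, applied conditionally on the absolute values of the entries, now gives $\|\off(D_kD_k^T)\|\lesssim\sqrt{sm\theta}\le\eps m\theta$.

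For (ii)--(iv), the triangle inequality lets us replace each $H$ by $xx^T$. Decoupling then replaces $\off(xx^T)$ by $x\tilde x^T$, where $\tilde x$ is an independent column. Doing this in both blocks turns $K'$ into the matrix $\Xi$ of Lemma \ref{le:hadamard}, which gives (iii). The Gram matrix of the matrices $x_l\tilde x_l^T$ is distributed as $\Gamma$, which gives (iv).

After decoupling, $J_k$ has independent columns distributed as $w=(Gx)\circ(G\tilde x)$. We have $\E ww^T=\theta^2G^2\circ G^2$, a matrix of norm $O(\theta^2)$. Applying \eqref{eq:Vx} conditionally on $x$ shows that $\|w\|^2$ has $L_q$ norm at most $C(s\theta+\log^2n)$. By \eqref{eq:chernoff}, w.h.p.
\[
\|J_k\|^2\lesssim m\theta^2+(s\theta+\log^2n)\log n=m\theta^2+o(m\theta).
\]
This is (ii).

By (i)--(iii), the matrix $D_1^T\Lambda D_2$ has $n$ singular values of order $m\theta$, and it differs from $K$ by at most $C(\sqrt{\theta_0}+\eps)m\theta$ in norm. Take $\theta_0$ and $\eps$ small. For every unit vector $u$ we then have $\|KVu\|\ge cm\theta$, and consequently $\|D_2Vu\|\asymp\sqrt{m\theta}$. The diagonal of $\cB(u)$ is $(m\theta)^{-1/2}(\Lambda D_2+J_2)Vu$, so
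\[
\|\diag\cB(u)\|_F\asymp\|u\|.
\]
By (i) and (iv),
\[
\theta\|\cB(u)\|_F^2\lesssim m^{-1}(\|D_2\|^2+m)\|u\|^2\lesssim\|u\|^2.
\]
This proves the first assertion of the lemma, and also shows that $\sum_k(B_k)_{aa}^2\lesssim1\le s\theta$. Finally, $V$ has orthonormal columns, so \eqref{eq:basic} gives, w.h.p.\ for all $a$,
\[
\sum_k\|B_ke_a\|^2\lesssim\frac1{m\theta}\sum_l\|H^2_lGe_a\|^2\lesssim\frac s{m\theta}\sum_l\big(\ip{x_l}{Ge_a}^2+\ip{x_l'}{Ge_a}^2\big)\lesssim s.
\]
Hence $\sum_k\rho_a(B_k)\lesssim s\theta$. \qed

\end{document}
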